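\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Non-Global Logarithms at Finite $N_c$:\\
The Generic Breakdown of the Fixed-Order Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Non-global logarithms (NGLs) enter most ungroomed jet observables. High-order calculations for hemisphere jets at large $N_c$ indicate that the series of leading NGLs has a finite, non-zero radius of convergence. We prove that for every finite $N_c\ge2$ this picture fails for generic jet regions, in the sense of Baire category. For a generic boundary in a Sobolev class of curves of finite length, the $k$-loop coefficient exceeds $(ck/N_c)^k$ in magnitude for infinitely many $k$, so the radius of convergence is zero. For a generic infinitely smooth boundary, the series does not converge to the resummed result on any interval $0<L<L_0$ of the logarithm $L$. Both statements hold at fixed coupling, and for regions arbitrarily close to a hemisphere. The exactly circular boundary remains open.
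\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Precision jet substructure at the Large Hadron Collider (LHC) requires control over soft radiation that crosses the edge of a jet. When a measurement restricts only part of the event, gluons in the unrestricted part radiate into the measured part and generate non-global logarithms (NGLs) \cite{DS}. The leading NGLs form a power series in
\[
L=\frac{N_c\alpha_s}{\pi}\log\frac{Q}{Q_0}\,,
\]
where $Q$ is the hard scale and $Q_0$ is the veto scale. They are resummed at large $N_c$ by the Banfi-Marchesini-Smye (BMS) equation \cite{BMS}, and at finite $N_c$ by an evolution in color space \cite{Weigert,CH,BNRS,AM}.

A basic question is whether the series converges to the resummed result. The review of Ref.~\cite{review} summarizes the evidence for hemisphere jets at large $N_c$. The five-loop calculation of Ref.~\cite{SZ}, and a twelve-loop calculation by Caron-Huot reported in Ref.~\cite{LMN}, suggest a radius of convergence near $1$. Ref.~\cite{LMN} attributed this to a singularity at $L=-1$ from emissions near the jet boundary, and used analyticity at $L=0$ to reconstruct the distribution from its coefficients. At finite $N_c$, the evolution has been solved numerically \cite{HU,HHU}, and the hemisphere coefficients are known through four \cite{KD} and now six loops \cite{KK}. The last reference finds subleading-color corrections of about $1.5\%$, $10\%$ and $25\%$ at four, five and six loops. We are not aware of an earlier result that decides convergence at finite $N_c$ for any jet region.

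The purpose of this article is to establish three facts about the full-color evolution:
\begin{enumerate}
\item for generic boundaries in a class of finite-length curves, the series diverges at least factorially;
\item the resummed result is a bounded analytic function of the conformal map onto the jet region, uniformly in the collinear cutoff; and
\item as a consequence, even for generic smooth boundaries the series does not converge to the resummed result.
\end{enumerate}
The physical mechanism is color interference. When the number of gluons is much larger than $N_c$, factorially many color orderings feed the same color state, and they can add coherently. Factorial growth of tree amplitudes is familiar from scalar theories \cite{CG}. The difficulty here is to show that virtual corrections do not cancel it, and we do so by varying the jet boundary. Proving generic divergence by varying parameters is an idea from dynamical systems \cite{Siegel,PM}.

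In Sec.~\ref{sec:setup} we define the evolution and state the results. In Sec.~\ref{sec:rough} we prove factorial growth, and in Sec.~\ref{sec:smooth} we treat smooth boundaries. We list the remaining questions in Sec.~\ref{sec:frontiers} and conclude in Sec.~\ref{sec:conc}.

\section{Non-Global Logarithms at Finite $N_c$}\label{sec:setup}

In this section we write the standard leading-logarithmic evolution, Eqs.~(2.1) and (2.2) of Ref.~\cite{AM}, in the stereographic coordinate $w=e^{i\phi}\tan(\theta/2)$ \cite{Hatta}. We consider $e^+e^-\to q\bar q$, for which Coulomb phases cancel, and fix $N=N_c\ge2$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Resummation}

The quark lies at $z_0=0$ and the antiquark at infinity. Radiation is allowed in a bounded Jordan domain $D\ni0$ and is vetoed outside it. The unit disk $\DD$ is the hemisphere. We write $d(z)$ for the distance from $z$ to $\partial D$.

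Let $\zz=(z_0,\dots,z_n)$ be the directions of the quark and $n$ gluons, with color generators $T_i^a$. Emission from parton $i$ acts on a color state as $S_i\psi=\sum_aT_i^a\psi\otimes e_a$, so that $S_i^\dagger S_j=T_i\cdot T_j$. The currents for the two helicities, and the virtual operator, are
\begin{gather}
J_+(w)=\sum_iK(w,z_i)S_i\,,\qquad J_-(w)=\sum_i\overline{K(w,z_i)}\,S_i\,,\nonumber\\
V=\int\frac{d^2w}{2\pi N}\Big[J_+^\dagger(w)J_+(w)-\frac{\Theta(|w|>1)}{|w|^2}\Big(\sum_iT_i\Big)^2\Big]\,.\label{eq:V}
\end{gather}
Here $K(w,z)=1/(w-z)$ up to a collinear cutoff. On all states that occur, $(\sum_iT_i)^2=C_F$, so the subtraction only removes the global Sudakov factor of the antiquark.

A \emph{cutoff at scale $\delta$} consists of a kernel $K$ and a region $D'\subset D$ for real emissions, such that $d\le C\delta$ on $D\setminus D'$ and, for $z\in D'$,
\[
|K(w,z)|\le\frac{C}{|w-z|+\delta}\,,\qquad K(w,z)=\frac1{w-z}\quad\text{if }|w-z|>C\delta\,.
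\]
Starting from a unit quark color vector $\psi_0$, the resummed distribution is
\begin{gather}
G^\delta(L)=\sum_{n\ge0}\frac1{(2\pi N)^n}\sum_{\text{hel}}\int_{0<L_1<\dots<L_n<L}\!\!d^nL\int_{D'^n}d^{2n}z\,\|\psi_n\|^2\,,\label{eq:G}\\
\psi_n=e^{-(L-L_n)V}J_\pm(z_n)\,e^{-(L_n-L_{n-1})V}\cdots J_\pm(z_1)\,e^{-L_1V}\psi_0\,.\nonumber
\end{gather}

We use two cutoffs. The \emph{flat} cutoff has $D'=D$ and $K=\Theta(|w-z|>\delta)/(w-z)$. For the second, let $\cU$ be the set of injective maps $\varphi\in C^\infty(\overline\DD)$ that are holomorphic in $\DD$, with $\varphi(0)=0$ and $\varphi'\neq0$ on $\overline\DD$. Every $D$ with smooth boundary equals $\varphi(\DD)$ for some $\varphi\in\cU$ \cite{Pom92}. The \emph{conformal} cutoff removes a fixed distance in the coordinates $w=\varphi(\omega)$, $z=\varphi(\zeta)$:
\begin{equation}\label{eq:confcut}
D'=\varphi(\{|\zeta|<1-\delta\})\,,\qquad K(w,z)=\frac1{w-z}-\frac{\Theta(|\omega-\zeta|<\delta)}{\varphi'(\omega)(\omega-\zeta)}\,.
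\end{equation}
The second term is absent for $w\notin D$.

\subsection{Fixed-Order Expansion}

The coefficient of $L^k$ in Eq.~\eqref{eq:G} is $c_k^\delta=(\cK^k1)(z_0)/k!$. The kernel $\cK$ acts on families of color operators $X(\zz)$ by
\begin{equation}\label{eq:kernel}
(\cK X)(\zz)=\sum_\pm\int_{D'}\frac{d^2w}{2\pi N}\,J_\pm^\dagger(w)X(\zz,w)J_\pm(w)-\{V,X(\zz)\}\,.
\end{equation}
Collinear safety of these coefficients is well known. We need it in a uniform form, so we include a proof.

\begin{lemma}\label{lem:safe}
If $\partial D$ has finite length, then $c_k(D)=\lim_{\delta\to0}c_k^\delta$ exists and is independent of the cutoff. On any family of regions with boundary length bounded above and $d(0)$ bounded below, $c_k$ is continuous with respect to the area of the symmetric difference.
\end{lemma}

\begin{proof}
Constants may depend on $k$. Let $\ell=\log(1/\delta)$, and let $X_m=\cK^m1$ with the flat cutoff. For any cutoff, one application of the kernel costs at most a factor $C\ell$, so $\|X_m\|\le C\ell^m$. Apart from the subtraction in Eq.~\eqref{eq:V},
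\begin{gather*}
\cK X_m=\sum_{i,j}\int\frac{d^2w}{2\pi N}\re\big[\overline{K(w,z_i)}K(w,z_j)\big]A_{ij}(w)\,,\\
A_{ij}=1_D(w)\big[S_i^\dagger X_m(\zz,w)S_j+S_j^\dagger X_m(\zz,w)S_i\big]-\{T_i\cdot T_j,X_m(\zz)\}\,.
\end{gather*}
By induction, $X_m$ is an integral of polynomials in smeared charges $\sum_if(z_i)T_i^a$. When the new gluon lies at $z_i$, color conservation says that $S_i$ intertwines every such charge. Hence $X_m(\zz,z_i)S_i=S_iX_m(\zz)$ and $S_i^\dagger X_m(\zz,z_i)=X_m(\zz)S_i^\dagger$, which gives $A_{ij}(z_i)=0$.

We claim that moving one parton from $z_i$ to $z_i'$, a distance $r$ away, changes $X_m$ by at most $C\ell^m(r/d(z_i))^{1/2}$. This is trivial for $m=0$. If it holds for $m$, then
\begin{equation}\label{eq:A}
\|A_{ij}(w)\|\le C\ell^m\min\big\{1,(|w-z_i|/d(z_i))^{1/2}\big\}\,.
\end{equation}
In $X_{m+1}$, the change of $X_m$ at fixed $K$ obeys the claimed bound. For the change of $K$, splitting the integral at $|w-z_i|=2r$ gives
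\[
\int d^2w\,|K(w,z_i)-K(w,z_i')|^2\,|w-z_i|\le Cr\ell\,.
\]
Eq.~\eqref{eq:A} and the Cauchy-Schwarz inequality then give the bound on a large fixed disk. Outside that disk, the product of kernels changes by $O(r/|w|^3)$. This proves the claim.

Now let $\cK'$ come from another cutoff at scale $\delta$. The layer $\{d<\epsilon\}$ has area at most $C\epsilon$. If every $d(z_i)\ge\delta^{1/4}$, Eq.~\eqref{eq:A} therefore gives $\|(\cK'-\cK)X_m\|\le C\ell^{m+1}\delta^{3/8}$. We insert this in
\[
\cK'^k1-\cK^k1=\sum_{j<k}\cK'^j(\cK'-\cK)X_{k-1-j}\,.
\]
To control the other configurations, set $\epsilon_i=\delta^{4^{i-k-1}}$, so that $\epsilon_k=\delta^{1/4}$ and, for small $\delta$, $\epsilon_0<d(0)$. In any such configuration there is a first real gluon with $d(z_i)<\epsilon_i$. All earlier partons have $d\ge\epsilon_{i-1}$, so its emission integral is at most $C\epsilon_i/\epsilon_{i-1}^2=C\epsilon_i^{1/2}$. The two coefficients thus differ by at most $C\ell^k\delta^\gamma$, with $\gamma=\gamma(k)>0$.

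Comparing flat cutoffs at $\delta$ and $\delta'\in[\delta/2,\delta]$ proves convergence, uniformly on the stated families. Continuity follows because it is evident at fixed flat cutoff.
\end{proof}

For the hemisphere, Eq.~\eqref{eq:kernel} gives $c_1=0$ and
\[
c_2=\frac{C_F}{2\pi N}\int_\DD\frac{d^2w}{|w|^2}\log(1-|w|^2)=-\frac{C_F}{N}\frac{\pi^2}{12}\,,
\]
in agreement with Ref.~\cite{DS}. For other regions, our normalization differs from the purely non-global factor by $e^{c_1L}$. This factor affects neither of the results below.

\subsection{Statement of the Results}

We call a property \emph{generic} if it holds outside a countable union of nowhere dense sets. In both spaces below, Baire's theorem shows that a generic property holds on a dense set. The Sobolev space $W^{1,q}$ consists of real periodic functions with derivative in $L^q$.

\begin{theorem}\label{th:rough}
Let $N\ge2$ and $1\le q<\infty$. For generic $h\in W^{1,q}$, the region $D_h=\{re^{i\theta}:0\le r<e^{h(\theta)}\}$ satisfies
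\[
|c_k(D_h)|>(c\,k/N)^k\quad\text{for infinitely many }k\,,
\]
where $c>0$ is an absolute constant. In particular, $\sum_kc_kL^k$ has zero radius of convergence.
\end{theorem}

\begin{theorem}\label{th:smooth}
Let $N\ge2$, give $\cU$ the $C^\infty$ topology, and define $G^\delta(L;\varphi)$ with the conformal cutoff. For generic $\varphi\in\cU$, there is no $L_0>0$ such that the series converges and
\begin{equation}\label{eq:conv}
\lim_{\delta\to0}G^\delta(L;\varphi)=\sum_{k\ge0}c_k(\varphi(\DD))\,L^k\quad\text{for all }0<L<L_0\,.
\end{equation}
The same is true if the limit is taken along any sequence $\delta\to0$ fixed in advance.
\end{theorem}

\section{Factorial Growth of the Fixed-Order Coefficients}\label{sec:rough}

In this section we first isolate the purely real part of $c_k$ by varying the region. We then bound that part from below, and deduce Theorem~\ref{th:rough}.

\subsection{Isolating Real Emissions}

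Let $W_k(z_1,\dots,z_k)$ be the average over the $k!$ energy orderings of the tree-level density
\[
(2\pi N)^{-k}\sum_{\text{hel}}\|J_\pm(z_k)\cdots J_\pm(z_1)\psi_0\|^2\,.
\]
Let $E_1,\dots,E_k$ be bumps attached to the outside of $D$, with disjoint closures. For $I\subset\{1,\dots,k\}$, set $D_I=D\cup\bigcup_{i\in I}E_i$. Then
\begin{equation}\label{eq:diff}
\sum_I(-1)^{k-|I|}c_k(D_I)=\int_{E_1\times\dots\times E_k}d^{2k}z\;W_k\,.
\end{equation}
Indeed, with the flat cutoff $V$ is independent of the region, so $c_k^\delta$ is a polynomial of degree at most $k$ in the indicator function of the region. The alternating sum keeps only terms with a real gluon in every $E_i$, and at order $k$ this leaves no room for a virtual gluon. The cutoff is inactive in these terms for small $\delta$.

\subsection{Coherent Color Orderings}

\begin{lemma}\label{lem:tree}
Let $k=2n$, and let $x,y$ be distinct non-zero points. Suppose $n$ gluons $x_i$ lie within $10^{-3}\min(|x|,|x-y|)$ of $x$, and $n$ gluons $y_i$ lie within the same distance of $y$. Then
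\[
W_k\ge\frac{|x-y|^2}{|x|^2}\left(\frac{k^2}{500N|x-y|^2}\right)^k.
\]
\end{lemma}

\begin{proof}
We keep only positive helicities. For every energy ordering, the amplitude has the Parke-Taylor form \cite{BCM,PT}
\[
\sum_{\sigma\in S_k}\frac{t^{a_{\sigma(1)}}\cdots t^{a_{\sigma(k)}}\psi_0}{z_{\sigma(1)}(z_{\sigma(2)}-z_{\sigma(1)})\cdots(z_{\sigma(k)}-z_{\sigma(k-1)})}\,.
\]
This follows by induction: $T_0^b$ multiplies by $t^b$ on the left, $T_i^b$ replaces $t^{a_i}$ by $[t^{a_i},t^b]$, and $\frac1{w-z}-\frac1{w-z'}=\frac{z'-z}{(w-z)(z'-w)}$.

Project the gluons $x_i$ on the normalized color $(t^1+it^2)/\sqrt2$ and the gluons $y_i$ on $(t^1-it^2)/\sqrt2$, and take the $(1,1)$ matrix element. Only the alternating orderings $xyxy\cdots xy$ survive. There are $(n!)^2$ of them, each with color factor $2^{-n}$. The modulus of this component is
\[
\frac{2^{-n}\,|Z(u)|}{|x|\,|x-y|^{2n-1}}\,,\qquad Z(u)=\sum\exp\sum_{v=1}^{2n}u_v\,.
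\]
The outer sum assigns the labels $x_i$ to the odd slots of the chain and the labels $y_i$ to the even slots. The number $u_v$ depends only on the labels in slots $v-1$ and $v$, with the quark fixed in slot $0$, and $|u_v|\le\eta=1/200$.

To exclude cancellations, we adapt the induction of Barvinok and Sober\'on \cite{BS}. For a partial assignment $P$, let $Z_P$ be the sum over its completions. We can expand $Z_P=\sum Z_{P'}$ either over the label in one free slot, or over the slot of one free label. We claim that for all functions $u_v$ bounded by $\eta$, and for either expansion,
\begin{equation}\label{eq:cone}
Z_P\neq0\,,\qquad\sum|Z_{P'}|\le3|Z_P|\,.
\end{equation}
A complete assignment has $Z_P\ne0$. Assume the claim for all assignments larger than $P$.

Let $R$ be such an assignment, and let $R'$ be obtained by exchanging two assigned labels of the same type. Then $Z_{R'}(u)=Z_R(u')$, where $u'$ differs from $u$ in at most four of the functions $u_v$. Along the segment from $u$ to $u'$, Eq.~\eqref{eq:cone} bounds the derivative of $\log Z_R$ by $4\cdot2\eta\cdot3$. Thus
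\[
|Z_{R'}-Z_R|\le(e^{24\eta}-1)|Z_R|\le|Z_R|/6\,.
\]

Now take two terms $Z_{P_1}$ and $Z_{P_2}$ in an expansion of $Z_P$. If they put labels $p_1,p_2$ in the same slot, expand the first over the slot of $p_2$ and the second over the slot of $p_1$. If they put the same label in slots $v_1,v_2$, expand the first over the label in $v_2$ and the second over the label in $v_1$. In both cases the resulting terms are paired by exchanges, so $|Z_{P_2}-Z_{P_1}|\le\frac16\cdot3|Z_{P_1}|$. All terms therefore lie within $|Z_{P_1}|/2$ of $Z_{P_1}\ne0$, which proves Eq.~\eqref{eq:cone} for $P$.

Using Eq.~\eqref{eq:cone} twice gives $|\frac{d}{d\tau}\log Z(\tau u)|\le2n\cdot9\eta$ for $0\le\tau\le1$. Hence $|Z(u)|\ge(n!)^2e^{-n/10}$. The lemma follows from $(n!)^4\ge(k/2e)^{2k}$ and $16\pi e^{2.1}<500$.
\end{proof}

\subsection{Generic Divergence}

\begin{proof}[Proof of Theorem~\ref{th:rough}]
Let $O_m$ be the set of $h$ such that $|c_k(D_h)|>(ck/N)^k$ for some $k\ge m$. It is open by Lemma~\ref{lem:safe}. It suffices to show that every smooth $h$ lies in its closure.

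Choose $\theta_0$ with $h'(\theta_0)=0$. Take $k=2n$ large and $\lambda=k^{-2q}$. Let $x$ and $y$ be the boundary points at angles $\theta_0$ and $\theta_0+\lambda$, so that $|x-y|=\lambda|x|(1+o(1))$. In an angular window of length $10^{-4}\lambda$ at each of these points, place $n$ tent functions $b_i$ with disjoint supports, height $10^{-4}\lambda$ and base $10^{-4}\lambda/k$. Every sum $b_I=\sum_{i\in I}b_i$ has $W^{1,q}$ norm at most $Ck\lambda^{1/q}=C/k$.

Adding $b_i$ to $h$ attaches a bump of area at least $c'|x-y|^2/k$, with $c'$ absolute. By Eq.~\eqref{eq:diff} and Lemma~\ref{lem:tree}, at least one of the $2^k$ regions satisfies
\[
|c_k(D_{h+b_I})|\ge\frac{\lambda^2}{2}\left(\frac{c'k}{1000N}\right)^k.
\]
With $c=c'/2000$, it follows that $h+b_I\in O_m$ for large $k$.
\end{proof}

\section{Smooth Jet Boundaries}\label{sec:smooth}

The bumps used above are steep. A boundary with $p$ bounded derivatives has room for $k$ bumps of area only about $k^{-p-1}$, and Eq.~\eqref{eq:diff} then gives no growth. In this section we show that convergence for an open set of smooth regions would nevertheless spread, by analytic continuation, to regions wrinkled enough for Eq.~\eqref{eq:diff} to give a contradiction. Secs.~\ref{sec:analytic} and \ref{sec:spread} provide the continuation, and Sec.~\ref{sec:wrinkle} constructs the regions.

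\subsection{Analyticity in the Shape of the Jet}\label{sec:analytic}

Let $\cS(M)$ be the class of univalent maps on $\DD$ with $\varphi(0)=0$, $|\varphi|\le M$ and $|\varphi'(0)|\ge1/M$ that have an $M$-quasiconformal extension to the sphere. The Grunsky coefficients of $\varphi$ are defined by
\[
\Lambda(\omega,\zeta)=\log\frac{\varphi(\omega)-\varphi(\zeta)}{\omega-\zeta}=\sum_{m,n\ge0}\frac{B_{mn}\,\omega^m\zeta^n}{\sqrt{m_+n_+}}\,,\qquad m_+=\max(m,1)\,.
\]
The Grunsky-K\"uhnau inequality \cite{Kuhnau,Pom75} states that the symmetric matrix $(B_{mn})_{m,n\ge1}$ has norm at most $\kappa=(M-1)/(M+1)<1$ on $\ell^2$.

The remaining entries are also bounded in terms of $M$. We have $\re B_{00}=\log|\varphi'(0)|$, and $b^2=\sum_{m\ge1}|B_{m0}|^2$ is $1/\pi$ times the Dirichlet integral of $\log(\varphi/\zeta)$. Koebe's theorem gives $|\varphi/\zeta|\ge1/(4M)$, while the Dirichlet integral of $\varphi/\zeta$ is at most the area of $\varphi(\DD)$.

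\begin{lemma}\label{lem:hol}
Let $\varphi_\tau\in\cS(M)$ depend holomorphically on $\tau$ in $\DD$ or $\DD^2$, with $\varphi_\tau\in\cU$ for real $\tau$. For every $L\ge0$ and $\delta$, the function $G^\delta(L;\varphi_\tau)$ of real $\tau$ extends holomorphically to all such $\tau$, with modulus at most $e^{CL}$. The constant depends only on $M$ and $N$.
\end{lemma}

\begin{proof}
We work in the disk coordinate, and absorb the Jacobian $|\varphi'(\omega)|^2$ into the currents. A superscript $0$ denotes the value for $\varphi(\zeta)=\zeta$. Define the color multipoles
\[
Q_n=\sum_i\frac{\zeta_i^n}{\sqrt{n_+}}S_i\,,\qquad\bar Q_n=\sum_i\frac{\bar\zeta_i^n}{\sqrt{n_+}}S_i\,,\qquad(BQ)_m=\sum_{n\ge0}B_{mn}Q_n\,.
\]
They satisfy $Q_n^\dagger Q_n=\bar Q_n^\dagger\bar Q_n$ and $Q_0^\dagger Q_0=C_F$. By Eq.~\eqref{eq:confcut},
\begin{equation}\label{eq:Jdisk}
J_+(\omega)=J_+^0(\omega)+\sum_i\partial_\omega\Lambda(\omega,\zeta_i)S_i=J_+^0(\omega)+\sum_{m\ge1}\sqrt m\,\omega^{m-1}(BQ)_m\,.
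\end{equation}
The current $J_-$ has the complex conjugate coefficients. We need three elementary integrals:
\begin{gather*}
\frac1\pi\int_{|w|<R}\frac{d^2w}{(w-z)(\bar w-\bar z')}=\log\frac{R^2}{|z-z'|^2}+o(1)\,,\\
\frac1\pi\int_\DD\frac{\bar\omega^{m-1}d^2\omega}{\omega-\zeta}=-\frac{\bar\zeta^m}{m}\,,\qquad\int_{|\omega-\zeta|<\delta}\frac{\overline{f(\omega)}\,d^2\omega}{\omega-\zeta}=0\quad(f\text{ holomorphic})\,.
\end{gather*}
The cutoff disks lie inside $\DD$, so the third integral shows that the effect of the cutoff on $V$ is independent of $\varphi$. The first integral then gives
\begin{equation}\label{eq:Vdisk}
V=V^0-\frac1{2N}\sum_{i,j}T_i\cdot T_j\Big[\Lambda(\zeta_i,\zeta_j)+\overline{\Lambda(\zeta_i,\zeta_j)}\Big]\,,
\end{equation}
where the terms with $i=j$ follow by continuity. The sum containing $\Lambda$ equals $\sum_{m\ge0}\bar Q_m^\dagger(BQ)_m$.

We now give the two helicities different maps. Keep $\varphi$ in $J_+$ and in $\Lambda$, but use a second map $\tilde\varphi\in\cS(M)$ in $J_-$ and in $\overline\Lambda$. The amplitude $\psi_n(\varphi,\tilde\varphi)$ is then holomorphic in $\varphi$ and antiholomorphic in $\tilde\varphi$. We claim that
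\begin{equation}\label{eq:diss}
\Gamma\equiv V+V^\dagger-\sum_\pm\int_\DD\frac{d^2\omega}{2\pi N}J_\pm^\dagger J_\pm\ge-C\,.
\end{equation}

Expanding the current outside the disk gives $N\Gamma^0=\sum_{n\ge1}Q_n^\dagger Q_n$. The functions $\sqrt m\,\omega^{m-1}$ are orthonormal for $d^2\omega/\pi$, and the component of $J_+^0$ along the $m$th one is $-\bar Q_m$. The cross terms from Eq.~\eqref{eq:Jdisk} therefore cancel the terms with $m\ge1$ from Eq.~\eqref{eq:Vdisk}. What remains is $2N\langle\psi,\Gamma\psi\rangle=\gamma_++\gamma_-$, where
\[
\gamma_+=\sum_{n\ge1}\|Q_n\psi\|^2-\sum_{m\ge1}\|(BQ)_m\psi\|^2-2\re\langle Q_0\psi,(BQ)_0\psi\rangle\,.
\]
The term $\gamma_-$ is the same with $\bar Q$ and the conjugate Grunsky matrix of $\tilde\varphi$. For a unit vector $\psi$, set $\xi^2=\sum_{n\ge1}\|Q_n\psi\|^2$. Then
\[
\gamma_+\ge\xi^2-\big(\kappa\xi+b\sqrt{C_F}\big)^2-2b\sqrt{C_F}\,\xi-2C_F|\re B_{00}|\,.
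\]
Since $\kappa<1$, this is bounded below independently of $\xi$, and likewise for $\gamma_-$. This proves Eq.~\eqref{eq:diss}, uniformly in $\delta$ and in the number of gluons.

Let $p_n(L)$ be the $n$th term of Eq.~\eqref{eq:G} computed with $\psi_n(\varphi,\tilde\varphi)$, and let $r_n\ge0$ be its rate of real emission, with $r_{-1}=0$. Eq.~\eqref{eq:diss} gives $p_n'\le Cp_n-r_n+r_{n-1}$. Summing over $n$ up to any finite value shows that $\sum_np_n\le e^{CL}$.

Finally, replace $\|\psi_n\|^2$ in Eq.~\eqref{eq:G} by
\[
\big\langle\psi_n(\varphi_{\bar\tau},\varphi_\tau),\,\psi_n(\varphi_\tau,\varphi_{\bar\tau})\big\rangle\,,
\]
with the inner product antilinear in its first argument. Each term is holomorphic in $\tau$ and is unchanged for real $\tau$. By the Cauchy-Schwarz inequality, the sum of the moduli is at most $e^{CL}$, so the sum is holomorphic as well.
\end{proof}

\subsection{Spreading of Convergence}\label{sec:spread}

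We next need a quantitative form of the Bernstein-Siciak theorem on separate analyticity \cite{Siciak}. The important feature is that the size $\eta$ of the initial parameter range enters only through its logarithm.

\begin{lemma}\label{lem:cross}
Let $0<\eta\le1/6$, and let $F(L,s,t)$ be bounded by $A$ on
\[
\big([0,L_0]\times\DD^2\big)\;\cup\;\big(\{|L|\le L_0\}\times[-\eta,\eta]^2\big)\,.
\]
Suppose it is holomorphic in $(s,t)$ on the first set and in $L$ on the second. Then its $k$th Taylor coefficient at $L=0$ extends holomorphically to $|s|,|t|<1/4$, where it is bounded by $CA\,(C\log^2(1/\eta)/L_0)^k$ with $C$ absolute.
\end{lemma}

\begin{proof}
For $n\ge1$, let $\Pi_n$ be the polynomial of degree $n$ in each of $s,t$ that interpolates $F$ on the equally spaced grid in $[-\eta,\eta]^2$, and set $\Pi_0=0$. Take $|s|,|t|\le1/4$. For $|L|\le L_0$, Lagrange's formula gives $|\Pi_n|\le A(e/\eta)^{2n}$. For $L\in[0,L_0]$, Hermite's remainder formula in each variable gives $|F-\Pi_n|\le CA2^{-n}$, because $(1/4+\eta)/(1-\eta)\le1/2$.

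Consider the disk $|L|<L_0$ slit along $[0,L_0]$. At $|L|\le xL_0$, the harmonic measure of the circle is at most $\frac4\pi\arctan\sqrt x\le2\sqrt x$ \cite{GM}. The two-constants theorem gives
\[
|\Pi_{n+1}-\Pi_n|\le CA\,2^{-n}\big(2e^2/\eta^2\big)^{2\sqrt x\,(n+1)}\,.
\]
For $\sqrt x=c/\log(1/\eta)$ with $c$ small, this is at most $CA(3/4)^n$. Thus $\Pi_n$ converges on $|L|<xL_0$ to a jointly holomorphic function bounded by $CA$. The limit equals $F$ for $L\ge0$, and hence also for complex $L$ when $(s,t)\in[-\eta,\eta]^2$. Cauchy's estimate completes the proof.
\end{proof}

\subsection{Wrinkling the Boundary}\label{sec:wrinkle}

We now prove Theorem~\ref{th:smooth}, writing $c_k(\varphi)$ for $c_k(\varphi(\DD))$. All limits in $\delta$ may be read along a fixed sequence.

\subsubsection{An Open Set of Convergent Regions}

Let $\mathcal F_m$ be the set of $\varphi\in\cU$ such that $|c_k|\le m^k$ for all $k$, and the equality in Eq.~\eqref{eq:conv} holds for $0\le L\le1/(2m)$. Every $\varphi$ satisfying Eq.~\eqref{eq:conv} belongs to some $\mathcal F_m$.

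A small $C^1$ neighborhood of any $\varphi\in\cU$ lies in a single class $\cS(M)$. To see this, extend $\varphi$ to a bi-Lipschitz map of the plane, and extend the perturbation by composing it with $\zeta\mapsto1/\bar\zeta$. Applying Lemma~\ref{lem:hol} and Cauchy's estimate on complex lines shows that $G^\delta(L;\varphi)$ is locally Lipschitz in $\varphi$, uniformly in $\delta$. Together with Lemma~\ref{lem:safe}, this shows that $\mathcal F_m$ is closed. It remains to prove that it has empty interior.

Suppose instead that $\mathcal F_m$ contains a ball $\|\varphi-\varphi_0\|_{C^p}<3r$, for some $p\ge1$. We may take $\varphi_0$ to be a polynomial, and $r$ so small that the ball lies in one class $\cS(M)$. Let $\mathcal B$ be the concentric ball of radius $r$. We use the following consequence twice.
\begin{quote}
If a family as in Lemma~\ref{lem:hol} lies in $\mathcal F_m$ for $\tau\in[-\eta,\eta]^2$, with $\eta\le1/6$, then $c_k(\varphi_\tau)$ extends holomorphically from this square to the bidisk of radius $1/4$, with the bound $C\,(C\log^2(1/\eta))^k$. Here $C$ depends only on $M$, $N$ and $m$.
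\end{quote}
Indeed, for $0\le L\le1/(2m)$ the extensions of $G^\delta$ are uniformly bounded and converge on the real square. By Vitali's theorem they converge on $\DD^2$, and Lemma~\ref{lem:cross} applies to the limit.

As a first use, take $\varphi,\tilde\varphi\in\mathcal B$ and the family $\varphi+2r\tau_1(\tilde\varphi-\varphi)/\|\tilde\varphi-\varphi\|_{C^p}$. We find that each $c_k$ is Lipschitz on $\mathcal B$ in the $C^p$ norm.

\subsubsection{Stretching the Boundary}

Let $\nu$ be a large integer and $\rho=2^{-\nu}$. From now on, constants are independent of $\nu$. We lengthen the boundary by a power of $1/\rho$ using a lacunary series, a standard device in the study of integral means of conformal maps \cite{Makarov,Pom92}:
\[
g_t(\zeta)=\int_0^\zeta\exp\Big(at\sum_{j=j_0}^\nu\omega^{2^j}\Big)d\omega\,,\qquad f_t=\varphi_0\circ g_t\,,\qquad|t|<1\,,\quad|\zeta|<1+\rho\,.
\]
Becker's criterion \cite{Becker} states that if $(1-|\xi|^2)|\xi g''/g'|\le\kappa<1$ on $\DD$, then $g$ is univalent and has a $\frac{1+\kappa}{1-\kappa}$-quasiconformal extension. We have $(1+\rho)^{2^j}\le e$ and $\sum_j2^j|\xi|^{2^j}\le2/(1-|\xi|)$, so the criterion applies to $g_t((1+\rho)\xi)$ with $\kappa=4ea$. Since $\sum_j|\xi|^{2^j}\le C\log\frac2{1-|\xi|}$, we also have $|g_t(\zeta)-\zeta|\le Ca$ for small $a$.

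Set $x=\varphi_0(1)$ and $y=\varphi_0(-1)$. Consider two blocks on the unit circle: the arc $0\le\theta\le2\pi2^{-j_0}$ and its rotation by $\pi$. We fix $a$ small and $j_0\ge1$ large so that, for all large $\nu$,
\begin{itemize}
\item the image of $g_t$ lies in a fixed disk on which $\varphi_0$ is univalent and has a quasiconformal extension;
\item $f_t$ maps the two blocks into the neighborhoods of $x$ and $y$ required by Lemma~\ref{lem:tree}.
\end{itemize}

At $t=1/5$, we have $|g_t'(e^{i\theta})|=\prod_j\exp(\frac a5\cos2^j\theta)$. Each factor has non-negative Fourier coefficients, so the mean of the product is at least the product of the means. The mean of one factor is the Bessel function $I_0(a/5)\equiv2^\epsilon$, with $0<\epsilon<1$. Each block is a full period of the product.

Divide the blocks into arcs of length $2\pi\rho$. For each arc let $\lambda=\rho\min|g_{1/5}'|$, and order the values in one block as $\lambda_1\ge\lambda_2\ge\cdots$. The other block has the same values. The function $|g_{1/5}'|$ varies by a bounded factor on each arc, so $\sum_i\lambda_i\ge c\,2^{\epsilon\nu}$. Since $\sum_{i\le2^\nu}1/i\le C\nu$, there is an $n$ with
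\begin{equation}\label{eq:length}
n\lambda_n\ge c\,2^{\epsilon\nu}/\nu\,.
\end{equation}
We select the first $n$ arcs in each block, and set $k=2n\le2^\nu$.

\subsubsection{Attaching the Bumps}

Eq.~\eqref{eq:diff} needs bumps with disjoint supports, and these cannot be analytic. It is enough, however, that they obey analytic bounds to finite order. Set $\rho_1=\rho/(C\nu)$. Inside the $i$th selected arc, choose a smooth function $\beta_i\ge0$ with
\[
\int\beta_i\,d\theta=\rho\,,\qquad|\beta_i^{(j)}|\le j!\,\rho_1^{-j}\quad\text{for }0\le j\le k+p+1\,.
\]
Following Ref.~\cite{Hormander}, we obtain $\beta_i$ by convolving the indicator of an interval of length $\rho$ with normalized boxes of widths $2\rho_1/j$, for $1\le j\le k+p+1$, and then with a narrow smooth mollifier. The widths of the boxes sum to at most $\rho$ when $C$ is large. Let $b_i=a_1\rho_1^{1+\epsilon}\beta_i$ with $a_1$ a small constant, let $b_I=\sum_{i\in I}b_i$, and define
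\[
\DD_{I,s}=\{re^{i\theta}:0\le r<e^{sb_I(\theta)}\}\,.
\]

The Riemann map onto $\DD_{I,s}$ is $\zeta e^{U(\zeta)}$. On the circle, $U$ satisfies Theodorsen's equation \cite{Gaier},
\begin{equation}\label{eq:theo}
U=s\,(1+i\mathcal H)\big[b_I(\theta+\im U)\big]\,,
\end{equation}
where $\mathcal H$ is harmonic conjugation. We use the Banach algebra norm
\[
\|u\|=\sum_{l\le p}\frac{\rho_1^l}{l!}\,\|u^{(l)}\|_{C^\epsilon}\,.
\]
By Privalov's theorem, $\mathcal H$ is bounded in this norm by a constant depending only on $\epsilon$. The implicit function theorem shows that $U$ is a smooth function of small real $s$. Thus $U=\sum_{j=1}^ks^jU_j+O(s^{k+1})$, where each $U_j$ is smooth on $\overline\DD$ and holomorphic inside.

The bounds on $\beta_i$ give $\|b_I^{(j)}\|/j!\le Ca_1\rho_1(2/\rho_1)^j$ for $j\le k$. Expanding Eq.~\eqref{eq:theo}, the numbers $\|U_j\|/\rho_1$ for $j\le k$ are therefore bounded by the Taylor coefficients of the solution of
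\[
Y(s)=\frac{Ca_1s}{1-2Y(s)}\,,\qquad Y(0)=0\,.
\]
Choosing $Ca_1\le1/20$, we get $\sum_{j\le k}\|U_j\|\le\rho_1Y(1)\le\rho_1/10$.

Now consider the truncated map
\[
\chi_{I,s}(\zeta)=\zeta\exp\sum_{j=1}^ks^jU_j(\zeta)\,.
\]
It is holomorphic in $s$. For $|s|<1$ it satisfies $|\chi_{I,s}|<1+\rho$ and $|\chi_{I,s}'-1|\le1/2$. The second bound makes it univalent, and reflecting $\chi_{I,s}(\zeta)-\zeta$ in the circle gives a $3$-quasiconformal extension. The maps
\[
\varphi_{I,s,t}=\varphi_0\circ g_t\circ\chi_{I,s}\,,\qquad(s,t)\in\DD^2\,,
\]
thus belong to $\cU$ and to one class $\cS(M)$, with $M$ independent of $\nu$ and $I$.

\subsubsection{The Contradiction}

The explicit form of $g_t$ and the bound on the $U_j$ give
\[
\|\varphi_{I,s,t}-\varphi_0\|_{C^p}\le2^{C\nu}(|s|+|t|)\,.
\]
The family therefore lies in $\mathcal B$ for $|s|,|t|\le\eta=2^{-C'\nu}$. Hence $c_k(\varphi_{I,s,t})$ extends from the real square to a holomorphic function $H_I$ with
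\begin{equation}\label{eq:upper}
|H_I(s,t)|\le(C\nu^2)^k\qquad\text{for }|s|,|t|<1/4\,.
\end{equation}

Take $t\in(-\eta,\eta)$ and let $s\to0^+$. Since $c_k$ is Lipschitz on $\mathcal B$,
\[
H_I(s,t)=c_k\big(f_t(\DD_{I,s})\big)+O(s^{k+1})\,.
\]
The regions $f_t(\DD_{I,s})$ are exactly of the form required by Eq.~\eqref{eq:diff}. Their bumps have area element $s\,b_i|f_t'|^2d\theta+O(s^2)$. The coefficient of $s^k$ in $\sum_I(-1)^{k-|I|}H_I(s,t)$ is therefore
\[
T(t)=\int\prod_{i=1}^k\Big[d\theta_i\,b_i(\theta_i)\,|f_t'(e^{i\theta_i})|^2\Big]\,W_k\big(f_t(e^{i\theta_1}),\dots,f_t(e^{i\theta_k})\big)\,.
\]
The $k$ points stay distinct and non-zero, so $T$ is real analytic on $(-1,1)$. The identity thus extends to $t=1/5$, where Eq.~\eqref{eq:upper} and Cauchy's estimate in $s$ give
\[
T(1/5)\le(C\nu^2)^k\,.
\]

On the other hand, Lemma~\ref{lem:tree} gives $W_k\ge(cn^2)^k$. Each square bracket integrates to at least $c\rho_1^{1+\epsilon}\rho\,(\lambda_n/\rho)^2\ge c\,2^{-\epsilon\nu}\nu^{-2}\lambda_n^2$. By Eq.~\eqref{eq:length},
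\[
T(1/5)\ge\big(c\,2^{-\epsilon\nu}\nu^{-2}n^2\lambda_n^2\big)^k\ge\big(c\,2^{\epsilon\nu}\nu^{-4}\big)^k\,.
\]
The two bounds are incompatible for large $\nu$. Every $\mathcal F_m$ is therefore nowhere dense, which proves Theorem~\ref{th:smooth}.\qed

\section{New Frontiers}\label{sec:frontiers}

We list here the questions that our results do not settle.
\begin{itemize}
\item {\bf Circular Jets:} A generic statement does not decide any particular region. We have not proved divergence for the exact hemisphere, or for a circular cone. Convergence there would, however, be destroyed by arbitrarily small smooth deformations.

\item {\bf Borel Summability:} Theorem~\ref{th:smooth} allows the series either to diverge or to converge to the wrong function. If the resummed result is the Borel sum of its series, only the first possibility remains. Theorem~\ref{th:rough} has no such ambiguity.

\item {\bf Cutoff Independence:} We proved independence of the collinear cutoff at every fixed order. For the resummed distribution it is generally assumed, and we have not proved it. This is why Theorem~\ref{th:smooth} specifies the cutoff.

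\item {\bf Size of the Effect:} Our constants are crude, and do not indicate the order at which the growth sets in for $N_c=3$. The bound of Theorem~\ref{th:rough} vanishes at each fixed order as $N_c\to\infty$, so it does not conflict with a non-zero radius of convergence for the BMS equation.
\end{itemize}

\section{Conclusions}\label{sec:conc}

We have shown that at any finite number of colors, the fixed-order series of leading NGLs generically fails to reproduce the resummed distribution, however small the interval of $L$. The cause is the coherent addition of color orderings at high multiplicity. It is unrelated to renormalons, since the coupling was fixed throughout. Methods that rely on analyticity at $L=0$ therefore cannot be carried over from leading color to full color for general jet regions. The resummed evolution itself is well behaved: by the Grunsky inequality, it is bounded and analytic in the conformal map of the jet, uniformly in the cutoff. We hope that this property will also be useful for jets whose boundaries are distorted by clustering or by neighboring jets.

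\begin{thebibliography}{99}
\bibitem{DS} M.~Dasgupta and G.~P.~Salam, Phys.\ Lett.\ B 512 (2001) 323, hep-ph/0104277.
\bibitem{BMS} A.~Banfi, G.~Marchesini and G.~Smye, JHEP 08 (2002) 006, hep-ph/0206076.
\bibitem{Weigert} H.~Weigert, Nucl.\ Phys.\ B 685 (2004) 321, hep-ph/0312050.
\bibitem{CH} S.~Caron-Huot, JHEP 03 (2018) 036, arXiv:1501.03754.
\bibitem{BNRS} T.~Becher, M.~Neubert, L.~Rothen and D.~Y.~Shao, JHEP 11 (2016) 019, arXiv:1605.02737.
\bibitem{AM} R.~\'Angeles Mart\'inez, M.~De Angelis, J.~R.~Forshaw, S.~Pl\"atzer and M.~H.~Seymour, JHEP 05 (2018) 044, arXiv:1802.08531.
\bibitem{review} A.~J.~Larkoski, I.~Moult and B.~Nachman, Phys.\ Rept.\ 841 (2020) 1, arXiv:1709.04464.
\bibitem{SZ} M.~D.~Schwartz and H.~X.~Zhu, Phys.\ Rev.\ D 90 (2014) 065004, arXiv:1403.4949.
\bibitem{LMN} A.~J.~Larkoski, I.~Moult and D.~Neill, JHEP 11 (2016) 089, arXiv:1609.04011.
\bibitem{HU} Y.~Hatta and T.~Ueda, Nucl.\ Phys.\ B 874 (2013) 808, arXiv:1304.6930.
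\bibitem{HHU} Y.~Hagiwara, Y.~Hatta and T.~Ueda, Phys.\ Lett.\ B 756 (2016) 254, arXiv:1507.07641.
\bibitem{KD} K.~Khelifa-Kerfa and Y.~Delenda, JHEP 03 (2015) 094, arXiv:1501.00475.
\bibitem{KK} K.~Khelifa-Kerfa, \emph{Non-global logarithms at finite $N_c$ up to six loops}, arXiv:2612.15164.
\bibitem{CG} J.~M.~Cornwall, Phys.\ Lett.\ B 243 (1990) 271; H.~Goldberg, Phys.\ Lett.\ B 246 (1990) 445.
\bibitem{Siegel} C.~L.~Siegel, Math.\ Ann.\ 128 (1954) 144.
\bibitem{PM} R.~P\'erez-Marco, Ann.\ of Math.\ 157 (2003) 557.
\bibitem{Hatta} Y.~Hatta, JHEP 11 (2008) 057, arXiv:0810.0889.
\bibitem{Pom92} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{BCM} A.~Bassetto, M.~Ciafaloni and G.~Marchesini, Phys.\ Rept.\ 100 (1983) 201.
\bibitem{PT} S.~J.~Parke and T.~R.~Taylor, Phys.\ Rev.\ Lett.\ 56 (1986) 2459.
\bibitem{BS} A.~Barvinok and P.~Sober\'on, J.\ Combin.\ Theory A 137 (2016) 1, arXiv:1410.1842.
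\bibitem{Kuhnau} R.~K\"uhnau, Math.\ Nachr.\ 48 (1971) 77.
\bibitem{Pom75} Ch.~Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, 1975.
\bibitem{Siciak} J.~Siciak, Ann.\ Polon.\ Math.\ 22 (1969) 145.
\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005, Sec.~III.9.
\bibitem{Makarov} N.~G.~Makarov, Proc.\ Amer.\ Math.\ Soc.\ 96 (1986) 233.
\bibitem{Becker} J.~Becker, J.\ Reine Angew.\ Math.\ 255 (1972) 23.
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983, Sec.~1.3.
\bibitem{Gaier} D.~Gaier, \emph{Konstruktive Methoden der konformen Abbildung}, Springer, 1964.
\end{thebibliography}

\end{document}
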